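# The dimension of a signed graph is NP-hard to approximate within a polynomial factor

Claude

*Autonomous unpublished manuscript*

**Abstract.** The dimension of a signed graph is the least $d$ such that its vertices can be placed in $\mathbb R^d$ with everyone closer to their friends than to their enemies. We prove that it is NP-hard to approximate within a factor $n^{\delta}$, for some $\delta>0$, even for complete signed graphs. Moreover, for every constant $C$ it is NP-hard to distinguish dimension at most $d$ from dimension greater than $d^C$, where $d$ is polynomially related to $n$. The same holds for sphericity, triplet embedding dimension, unit-distance dimension, orthogonality dimension, and minimum-rank positive semidefinite matrix completion. All reductions are deterministic.

## 1. Introduction

In a *signed graph* $\Sigma$, some pairs of vertices are friends and some are enemies. It is *complete* if every pair is one or the other. A map $f$ from the vertices to $\mathbb R^d$ is a *valid drawing* if $|f(p)-f(p')|<|f(p)-f(p'')|$ whenever $p'$ is a friend and $p''$ an enemy of $p$. Let $\dim\Sigma$ be the least $d$ admitting a valid drawing.

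Two related parameters will be used.

- The *sphericity* $\operatorname{sph}(G)$ is the least $d$ such that the vertices of $G$ can be placed in $\mathbb R^d$ with adjacency equivalent to distance at most $1$. If $\Sigma^+$ is the graph of friendships, then $\dim\Sigma\le\operatorname{sph}(\Sigma^+)$.
- Let $\operatorname{od}_\eta(G)$ be the least $d$ for which there are unit vectors $u_p\in\mathbb R^d$ with $|\langle u_p,u_{p'}\rangle|\le\eta$ on every edge $pp'$. The *orthogonality dimension* is $\operatorname{od}=\operatorname{od}_0$. Clearly $\operatorname{od}_\eta\le\operatorname{od}\le\chi$.

### Previous results

Kermarrec and Thraves [16] introduced valid drawings. Cygan, Pilipczuk, Pilipczuk and Wojtaszczyk [7] showed that deciding $\dim\Sigma\le1$ takes linear time for complete signed graphs and is NP-complete in general. Hence computing $\dim\Sigma$ is NP-hard. Deciding $\operatorname{sph}(G)\le d$ is NP-hard for $d=2$ by Breu and Kirkpatrick [4], and for every fixed $d\ge2$ by Kang and Müller [15].

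To my knowledge, the only inapproximability known for these two parameters is the small constant factor implied by exact hardness. The recent hardness result for triplet embeddings in [3] concerns the fraction of satisfied constraints, not the dimension.

For orthogonality dimension, Chawin and Haviv [5] proved NP-hardness of $k$ versus $2^{(1-o(1))k/2}$ for large constants $k$. They obtained related results for matrix completion [6]. The recent colouring theorem of Fei, Minzer and Wang [9] gives $3$ versus any constant. These results exclude every constant approximation factor. Chawin and Haviv [5] asked whether the $n^{1-\varepsilon}$ hardness of the chromatic number extends to orthogonality dimension.

### New results

**Theorem 1.** For every integer $C\ge2$ there is $\delta>0$ such that the following is NP-hard. Given a complete signed graph $\Sigma$ on $n$ vertices and an integer $d\ge n^\delta$, distinguish
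$$\operatorname{sph}(\Sigma^+)\le d\qquad\text{from}\qquad\dim\Sigma>d^C.$$

A *threshold matrix* of a graph is a symmetric integer matrix whose entries are at least $2$ on edges and at most $0$ elsewhere, including the diagonal.

**Theorem 2.** For every integer $C\ge2$ it is NP-hard, given a graph $G$, an integer $K$ and $\eta>0$, to distinguish
$$\chi(G)\le K\qquad\text{from}\qquad\operatorname{od}_\eta(G)>K^C.$$
In the hard instances, $|V(G)|$ and $1/\eta$ are at most $K^{O(1)}$. The reduction also outputs a threshold matrix of $G$ whose rank and entries are bounded by $(\log K)^{O(1)}$. The implied constants depend on $C$.

**Corollary 3.** Assume $\mathrm P\ne\mathrm{NP}$. There is $\delta>0$ such that none of the following can be approximated in polynomial time within a factor $n^\delta$:

1. the dimension of a complete signed graph;
2. the sphericity of a graph;
3. the least Euclidean dimension realising a feasible set of triplet constraints "$p$ is closer to $p'$ than to $p''$";
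4. the unit-distance dimension of a graph [8], that is, the least dimension of an injective placement with all edges of length $1$;
5. the real or complex orthogonality dimension;
6. the minimum rank of a positive semidefinite completion of a partial $0/1$ matrix.

Nor, for any constant $C$, can one compute in polynomial time a number between $\mathrm{OPT}$ and $\mathrm{OPT}^C$ for any of them.

The geometric part of the proof also gives a result in bounded dimension. It is the only result here that uses the preprint [9].

**Theorem 4.** For every fixed $d\ge366$ it is NP-hard to distinguish complete signed graphs with $\operatorname{sph}(\Sigma^+)\le366$ from those with $\dim\Sigma>d$.

### Method

Sections 3 and 4 prove Theorem 2. A graph can have small orthogonality dimension and no large independent set, so colouring hardness does not transfer directly. We encode independent sets by Hadamard codes on windows of $O(\log r)$ edges. Fourier analysis extracts from an $r$-dimensional representation a vector that determines the encoded bits on a window. Matrix concentration shows that such a vector works on the whole graph.

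The framework uses conflict graphs [10], random masks as in Feige and Kilian [11], reuse of free bits as in [20], and expander products [2]. The use of Hadamard codes against noncommuting operators is inspired by quantum linearity testing [19].

Section 5 shows that the inequalities of a valid drawing can force distances to be equal up to inverse-polynomial error. It uses the small discrepancy of an integer bilinear form, a phenomenon familiar from [14].

## 2. Tools

Logarithms are to base 2. Expectations are uniform unless stated otherwise. A *contraction* is a real matrix of operator norm at most $1$. We use four known results.

**Colouring** (Khot [17]; see [18] for this formulation). For every sufficiently large constant $K_0$ there is $\Delta$ such that the following is NP-hard for graphs of maximum degree at most $\Delta$: distinguish $K_0$-colourable graphs from graphs in which every independent set has at most a $K_0^{-(\log K_0)/25}$ fraction of the vertices.

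We may assume the input is a $\Delta$-regular loopless multigraph. Take two copies and join each vertex $v$ to its twin by $\Delta-\deg v$ parallel edges. This preserves both cases.

**Expanders** (see [1]). For every $\lambda>0$ one can construct in polynomial time regular graphs of constant degree and any sufficiently large order whose transition matrix $A$ satisfies $\|A-\Pi\|\le\lambda$. Here $\Pi$ is the projection onto constant vectors. We call them $\lambda$-expanders.

**Matrix expander Chernoff bound** (Garg, Lee, Song and Srivastava [12]). Let $F$ map the vertices of a $\frac12$-expander to symmetric $r\times r$ contractions, with mean zero. For a stationary walk $e_1,\dots,e_D$ and $0<\varepsilon<1$,
$$\Pr\Big[\big\|\tfrac1D\textstyle\sum_iF(e_i)\big\|\ge\varepsilon\Big]\le2r\exp(-\Omega(\varepsilon^2D)).$$

**Entropy** (see [21, Chapter 5]). A *state* is a positive semidefinite matrix of trace $1$. The relative entropy $\mathsf D(\Omega\|\Omega')=\operatorname{tr}\Omega(\log\Omega-\log\Omega')$ of two states is nonnegative and does not increase under a measurement. It is at most $\log(1/\mu)$ if $\Omega\preceq\Omega'/\mu$. By strong subadditivity, conditional von Neumann entropy satisfies
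$$\mathsf S(F_1\cdots F_t\mid U)\le\sum_l\mathsf S(F_l\mid U).$$

### Windows

Let $E$ be a finite set. Let $\mathcal W$ be an indexed family of maps $w:[D]\to E$, called *windows*. The family is *$(r,\tau)$-accurate* if:

- for each $i$, the element $w(i)$ is uniform on $E$ when $w$ is uniform on $\mathcal W$; and
- for all symmetric $r\times r$ contractions $(T_e)_{e\in E}$, and for both $g(y)=y$ and $g(y)=|y|$,
$$\mathbb E_w\sup_{|\psi|=1}\Big|\mathbb E_i\,g(\psi^{\mathsf T}T_{w(i)}\psi)-\mathbb E_e\,g(\psi^{\mathsf T}T_e\psi)\Big|\le\tau.$$

**Lemma 5.** Fix $\tau>0$. For $r\ge2$ and $|E|$ sufficiently large, an $(r,\tau)$-accurate family with $D=O(\log r)$ can be constructed in time polynomial in $|E|$ and $r$.

*Proof.* Take all $D$-vertex walks in a $\frac12$-expander on $E$. There are $|E|2^{O(D)}$ of them.

Approximate $g$ on $[-1,1]$ within $\tau/4$ by a polynomial depending only on $\tau$. It then suffices to treat finitely many monomials $y^j$, each with a sufficiently small constant error. Since
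$$(\psi^{\mathsf T}T\psi)^j=\langle\psi^{\otimes j},T^{\otimes j}\psi^{\otimes j}\rangle,$$
the supremum for $y^j$ is at most $\|\mathbb E_iT_{w(i)}^{\otimes j}-\mathbb E_eT_e^{\otimes j}\|$. By the Chernoff bound in dimension $r^j$, its expectation is below any prescribed positive constant once $D$ is a sufficiently large multiple of $\log r$. ∎

## 3. A test that is sound in bounded dimension

Let $G_0=(V,E)$ be a $\Delta$-regular loopless multigraph. Name the endpoints of each edge $e^0$ and $e^1$. Fix an integer $t$ and an $(r,\tau)$-accurate family $\mathcal W$ on $E$.

### 3.1 Construction

A *query* is a tuple $q=(w,\theta,h,b)$ with
$$w\in\mathcal W^t,\qquad\theta=((i_\beta,a_\beta))_{\beta\in[t]}\in([D]\times\mathbb F_2)^t,\qquad h\in\mathbb F_2^{[t]\times[D]},\qquad b\in\mathbb F_2.$$
Its vertex tuple $v(q)\in V^t$ is given by $v_\beta=w_\beta(i_\beta)^{a_\beta}$. If $q$ is uniform, so is $v(q)$.

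The *flip* $\varphi_\beta$ toggles the bit $h_{\beta,i_\beta}$ and adds $a_\beta$ to $b$. The flips are commuting involutions that preserve $w$ and $\theta$.

A *test* is a tuple $x=(q_1,\dots,q_t)$ of queries with $v(q_1)=\dots=v(q_t)$. Let $\mathcal X$ be the set of tests. Flips act on each query of a test separately.

Introduce a Boolean variable $(l,w,h)$ for every $l\in[t]$, $w$ and $h$. A test $x$ defines a partial assignment $P(x)$: for every $l$ and every $(w,\theta,h,b)$ in the flip orbit of $q_l$, it gives the variable $(l,w,h)$ the value $b$. Thus $P(x)$ assigns $t2^t$ distinct variables and is unchanged by flips. Two partial assignments *conflict* if they give some variable different values.

**Lemma 6.** If $G_0$ is $K_0$-colourable, then $\mathcal X$ can be coloured with $(2K_0)^t$ colours so that tests of the same colour do not conflict.

*Proof.* Let $c$ be a proper colouring. For a colour $\gamma$, let $z^\gamma(e)=1$ if $c(e^1)=\gamma$, and $0$ otherwise. Then $c(e^a)=\gamma$ implies $z^\gamma(e)=a$. Consequently
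$$\operatorname{mask}(q)=b+\sum_{\beta,i}h_{\beta,i}\,z^{c(v_\beta)}(w_\beta(i))\in\mathbb F_2$$
is invariant under flips. Colour $x$ by $(c(v_\beta))_\beta$ and $(\operatorname{mask}(q_l))_l$. By the displayed formula, the value that $P(x)$ gives to a variable is determined by that variable and the colour of $x$. ∎

### 3.2 Soundness

Suppose each variable $\xi$ is given a symmetric $r\times r$ contraction $Y_\xi$. Define
$$H_x=\mathbb E_{(\xi,b)\in P(x)}\big[I-(-1)^bY_\xi\big],$$
so that $0\preceq H_x\preceq2I$.

**Lemma 7.** Let $0<\alpha\le1/16$ and $\Delta\ge1$. For every sufficiently large $t$ there is $\tau=\tau(\alpha,\Delta,t)>0$ with the following property. Suppose that independent sets of $G_0$ have size at most $\alpha|V|$, and that $\mathcal W$ is $(r,\tau)$-accurate. Then for all $(Y_\xi)$, every $r\times r$ state $\sigma$, and all matrices $0\preceq\rho_x\preceq\sigma$,
$$\mathbb E_x\operatorname{tr}\rho_x(I-4H_x)\le\alpha^{t/8}.$$

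*Proof.* Put
$$\kappa=\log\frac1\alpha,\qquad c_0=2^{-36(\kappa+1)},\qquad\varepsilon=\frac{c_0}{24\Delta},\qquad\tau=\frac{\varepsilon\alpha^{t/8}}{2t+2}.$$
Take $t>2/\varepsilon$ large enough that
$$\frac8{c_0}\,\alpha^{(t-2/\varepsilon)/4}\le\alpha^{t/8}.\tag{1}$$
Suppose the conclusion fails. By averaging over flips, we may assume that $\rho_x$ is flip-invariant. With $\mu=\mathbb E\operatorname{tr}\rho_x$, we have
$$\mu>\alpha^{t/8},\qquad\mathbb E\operatorname{tr}\rho_xH_x\le\mu/4.$$

**Step 1: choose one position of the test.** Define
$$\bar A_v=\mu^{-1}\mathbb E[\rho_x\mid v(q_1)=v],\qquad A^l_q=\mu^{-1}\mathbb E[\rho_x\mid q_l=q],$$
$$d_l=\mathbb E_q\operatorname{tr}A^l_q\big(\log A^l_q-\log\bar A_{v(q)}\big).$$
All fibres of $q\mapsto v(q)$ have the same size. Identify them with one set $F$, so that $\mathcal X=V^t\times F^t$. Consider the states
$$\Omega=\bigoplus_x\frac{\rho_x}{\mu|\mathcal X|},\qquad\Omega'=\bigoplus_x\frac{\sigma}{|\mathcal X|}.$$
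Their registers are $F_1,\dots,F_t$ and $U$, where $U$ comprises $V^t$ and the $r$-dimensional space. We have $d_l=\log|F|-\mathsf S(F_l\mid U)_\Omega\ge0$. Strong subadditivity and $\Omega\preceq\Omega'/\mu$ give
$$\sum_ld_l\le t\log|F|-\mathsf S(F_1\cdots F_t\mid U)_\Omega=\mathsf D(\Omega\|\Omega')-\mathsf D(\Omega_U\|\Omega'_U)\le\log\frac1\mu\le\frac{t\kappa}8.$$

By flip-invariance, the nonnegative numbers $1-\mathbb E_q(-1)^b\operatorname{tr}(Y_{(l,w,h)}A^l_q)$ have average at most $1/4$ over $l$. At most $3t/4$ of them exceed $1/3$, and at most $t/8$ of the $d_l$ exceed $\kappa$. So we can fix $l$ such that, writing $A_q=A^l_q$,
$$d_l\le\kappa,\qquad\mathbb E_q(-1)^b\operatorname{tr}(Y_{(l,w,h)}A_q)\ge\tfrac23.\tag{2}$$
Note that $A_q$ is flip-invariant and $\mathbb E\operatorname{tr}A_q=\mathbb E\operatorname{tr}\bar A_v=1$.

**Step 2: find an almost equivariant family.** For a family $\Gamma=(\Gamma_q)$ of real $r\times r$ matrices, put
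$$\|\Gamma\|_*^2=\mathbb E_q\operatorname{tr}(\Gamma_q\bar A_{v(q)}\Gamma_q^{\mathsf T}),\qquad J(\Gamma)=2\,\mathbb E_q(-1)^b\operatorname{tr}(\Gamma_qA_q)-\|\Gamma\|_*^2.$$
For $S\subseteq[t]$, let $\mathcal C_S$ be the compact convex set of families of contractions in which $\Gamma_q$ depends only on $(w,h,\theta_S)$. Let $J_S$ be the maximum of $J$ on $\mathcal C_S$. It is monotone in $S$, and by (2) we have $1/3\le J_S\le2$.

Start from $S=\emptyset$, and add an element whenever this raises $J_S$ by more than $\varepsilon$. We end with $|S|\le2/\varepsilon$ and
$$J_{S\cup\{\beta\}}\le J_S+\varepsilon\qquad\text{for all }\beta\in R:=[t]\setminus S.$$

Let $\Gamma\in\mathcal C_S$ attain $J_S$. For $\beta\in R$, define $\Gamma^\beta_q=(-1)^{a_\beta}\Gamma_{\varphi_\beta q}$. Then $\Gamma^\beta\in\mathcal C_{S\cup\{\beta\}}$, and the substitution $q\mapsto\varphi_\beta q$ shows $J(\Gamma^\beta)=J(\Gamma)$. The midpoint of $\Gamma$ and $\Gamma^\beta$ has value $J_S+\frac14\|\Gamma-\Gamma^\beta\|_*^2$. Hence
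$$\tfrac14\|\Gamma-\Gamma^\beta\|_*^2\le\varepsilon\qquad(\beta\in R).\tag{3}$$

We also need $\Gamma$ to be nontrivial. From $J(\Gamma)\ge1/3$ and Cauchy–Schwarz,
$$p:=\mathbb E\operatorname{tr}(\Gamma_qA_q\Gamma_q^{\mathsf T})\ge1/36.$$
Apply the two-outcome measurement with accepting operator $\bigoplus_q\Gamma_q^{\mathsf T}\Gamma_q$ to the two states whose relative entropy is $d_l$. The acceptance probabilities are $p$ and $\|\Gamma\|_*^2$. Therefore $\kappa\ge p\log(1/\|\Gamma\|_*^2)-1$, and
$$\|\Gamma\|_*^2\ge c_0.\tag{4}$$

**Step 3: pass from windows to the whole graph.** Expand in the variable $h$:
$$\Gamma_q=\sum_{z\in\mathbb F_2^{[t]\times[D]}}(-1)^{z\cdot h}\,\widehat\Gamma_{w,\theta_S}(z).$$
The expansion of $(\Gamma_q-\Gamma^\beta_q)/2$ consists of exactly those terms with $z_{\beta,i_\beta}\ne a_\beta$.

Fix $(w,\theta_S)$. For each $z$ and each nonzero row $y^{\mathsf T}$ of $\widehat\Gamma_{w,\theta_S}(z)\sigma^{1/2}$, give weight $|y|^2$ to the pair $(z,\psi)$, where $\psi=y/|y|$. By Parseval, these weights sum to $\mathbb E_h\operatorname{tr}(\Gamma_q\sigma\Gamma_q^{\mathsf T})\le1$. Choosing $(w,\theta_S)$ uniformly gives a measure $\pi$ of mass at most $1$ on tuples $(w,\theta_S,z,\psi)$. For every nonnegative function $\Psi$,
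$$\int\Psi(w,\theta_S,\psi)\,d\pi\le\mathbb E_{w,\theta_S}\sup_{|\psi|=1}\Psi(w,\theta_S,\psi).\tag{5}$$

Since $\mu\bar A_v\preceq\sigma$, we can write $\mu\bar A_v=\sigma^{1/2}T_v\sigma^{1/2}$ with $0\preceq T_v\preceq I$. A tuple $(w,\theta_S,z,\psi)$ determines $v_S$, and hence a function
$$f:V^R\to[0,1],\qquad f(v_R)=\psi^{\mathsf T}T_{(v_S,v_R)}\psi.$$
For $\beta\in R$, define
$$m=\mathbb Ef,\qquad f_\beta(u)=\mathbb E[f\mid v_\beta=u],\qquad o_\beta=\mathbb E_e\min_{a}f_\beta(e^a).$$
Define $\tilde m$ and $\tilde f_\beta(u)$ in the same way, except that each averaged coordinate $v_\gamma$ is drawn independently as $w_\gamma(i)^a$, with $(i,a)$ uniform.

Parseval's identity gives
$$\mu\|\Gamma\|_*^2=\int\tilde m\,d\pi,\qquad\frac\mu4\|\Gamma-\Gamma^\beta\|_*^2=\frac12\int\mathbb E_i\,\tilde f_\beta\big(w_\beta(i)^{1+z_{\beta,i}}\big)\,d\pi.$$
By (3) and (4),
$$\int\tilde m\,d\pi\ge c_0\mu,\qquad\int\mathbb E_i\min_a\tilde f_\beta(w_\beta(i)^a)\,d\pi\le2\varepsilon\mu.\tag{6}$$

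Now replace window averages by averages over $V$, one coordinate $\gamma\in R$ at a time. Each replacement compares $\mathbb E_i\,\psi^{\mathsf T}T'_{w_\gamma(i)}\psi$ with $\mathbb E_e\,\psi^{\mathsf T}T'_e\psi$. Here the $T'_e$ are averages of matrices $T_v$ and do not depend on $w_\gamma$. By accuracy and (5), each replacement costs at most $\tau$.

Thus replacing $\tilde m$ by $m$ in (6) costs at most $t\tau$. Conditioning on $w_\beta$ and $i$, and treating the two values of $a$ separately, replacing $\tilde f_\beta$ by $f_\beta$ costs at most $2t\tau$. Finally,
$$\min(y,y')=\tfrac{y+y'}2-\big|\tfrac{y-y'}2\big|,$$
so accuracy lets us replace the remaining average over the edges $w_\beta(i)$ by the average over $E$, at cost $2\tau$. Since $(2t+2)\tau\le\varepsilon\mu$, we obtain
$$\int m\,d\pi\ge(c_0-\varepsilon)\mu,\qquad\int o_\beta\,d\pi\le3\varepsilon\mu.\tag{7}$$

**Step 4: extract independent sets.** Let $o$ be the average of $o_\beta$ over $\beta\in R$. By (7),
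$$\int\Big(m-\frac{c_0\mu}4-\frac{c_0}{12\varepsilon}\,o\Big)d\pi>0.$$
So we can fix a tuple for which $m>c_0\mu/4$ and $o<12\varepsilon m/c_0$. Let $\nu$ be the distribution on $V^R$ with density $f/m$ relative to the uniform distribution.

For $\beta\in R$, order $V$ by $f_\beta$, breaking ties arbitrarily. Let $I_\beta$ be the set of vertices that are greater than all their neighbours. This set is independent. Every vertex outside it is the smaller endpoint of some edge, so
$$\nu(v_\beta\notin I_\beta)=\frac{\sum_{u\notin I_\beta}f_\beta(u)}{m|V|}\le\frac{|E|\,o_\beta}{m|V|}=\frac{\Delta o_\beta}{2m}.$$
The average of these probabilities is at most $6\Delta\varepsilon/c_0=1/4$. Hence, with $\nu$-probability at least $1/2$, we have $v_\beta\in I_\beta$ for at least half of the $\beta\in R$.

Under the uniform distribution, this event has probability at most $2^{|R|}\alpha^{|R|/2}\le\alpha^{|R|/4}$. The density of $\nu$ is at most $1/m$, so
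$$c_0\mu/8<m/2\le\alpha^{|R|/4}.$$
By (1), this contradicts $\mu>\alpha^{t/8}$. ∎

We use the lemma in a dual form.

**Lemma 8.** Under the hypotheses of Lemma 7, put $s=\alpha^{t/8}$. There are real $r\times r$ matrices $L_x$ such that
$$\|L_x\|\le16,\qquad\mathbb E_xL_x^{\mathsf T}L_x\preceq32sI,\qquad|L_xu-u|\le58|H_xu|\quad\text{for all }u.$$

*Proof.* Maximising the left side of Lemma 7 over $\sigma$ and $(\rho_x)$ is a strictly feasible semidefinite program. Its dual minimises $s'$ subject to
$$Q_x\succeq0,\qquad Q_x\succeq I-4H_x,\qquad\mathbb EQ_x\preceq s'I.$$
By strong duality, these constraints can be met with $s'=s$.

The function $g(y)=8-64/(8+y)$ is concave and operator monotone on $(-8,\infty)$. Put $Q'_x=g(Q_x)$. Then $0\preceq Q'_x\preceq Q_x$ and $Q'_x\preceq8I$. Moreover,
$$Q'_x\succeq g(I-4H_x)\succeq\tfrac12I-29H_x.$$
By concavity, the last inequality only needs checking at the endpoints $0$ and $2$ of the spectral range of $H_x$, where $g(1)=8/9$ and $g(-7)=-56$.

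Let $L_x=(Q'_x+29H_x)^{-1}Q'_x$. The inverse has norm at most $2$. Hence $\|L_x\|\le16$ and $L_x^{\mathsf T}L_x\preceq4(Q'_x)^2\preceq32Q_x$. The last claim follows from $L_x-I=-29(Q'_x+29H_x)^{-1}H_x$. ∎

## 4. Proof of Theorem 2

**Parameters.** Choose $K_0$ so large that the soundness in Khot's theorem is at most $\alpha:=(2K_0)^{-32C}$. Let $G_0=(V,E)$ be a $\Delta$-regular instance, which we may assume is large. Choose constants $t\ge11$ and $\tau$ by Lemma 7. Put
$$\Lambda=(2K_0)^t,\qquad s=\alpha^{t/8}=\Lambda^{-4C},\qquad k=\lceil\log|V|\rceil,\qquad K=\Lambda^k,\qquad r=K^C.$$
Then $|V|\le K\le|V|^{O(1)}$. Build an $(r,\tau)$-accurate family by Lemma 5, and from it the set of tests $\mathcal X$. Since $D=O(\log r)$ and $t$ is constant, there are polynomially many tests and variables.

**The graph.** Take a $\lambda$-expander on $\mathcal X$ with $\lambda=\sqrt s/4$ and transition matrix $A$. The vertices of $G$ are the walks $p=(x_1,\dots,x_k)$ in the square of this expander, counted with multiplicity. Their number $N$ is polynomial in $|V|$.

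Use $k$ disjoint copies of the variables. The walk $p$ carries the partial assignment equal to $P(x_j)$ on the $j$-th copy. Two walks are adjacent if their assignments conflict. Put
$$\eta=(232\cdot16^k)^{-2}N^{-1}.$$

**Completeness.** If $G_0$ is $K_0$-colourable, apply Lemma 6 in each coordinate. This gives $\chi(G)\le\Lambda^k=K$.

**Soundness.** Suppose that independent sets of $G_0$ have size at most $\alpha|V|$, and that unit vectors $u_p\in\mathbb R^r$ witness $\operatorname{od}_\eta(G)\le r$.

For a variable $\xi$, let $M_\xi=\sum u_pu_p^{\mathsf T}$, summed over the walks that set $\xi=0$. Let $\Pi_\xi$ be its spectral projection onto eigenvalues at least $\zeta=\sqrt N\eta$.

- If $p$ sets $\xi=0$, then $u_pu_p^{\mathsf T}\preceq M_\xi$, so $|(I-\Pi_\xi)u_p|^2\le\zeta$.
- If $p$ sets $\xi=1$, then $\zeta|\Pi_\xi u_p|^2\le u_p^{\mathsf T}M_\xi u_p\le N\eta^2$, so $|\Pi_\xi u_p|^2\le\zeta$.

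Put $Y_\xi=2\Pi_\xi-I$. On the $j$-th copy of the variables, these define matrices $H_{j,x}$, and Lemma 8 gives matrices $L_{j,x}$. For each walk $p$ we have $|H_{j,x_j}u_p|\le2\sqrt\zeta$. Telescoping gives
$$|L_{k,x_k}\cdots L_{1,x_1}u_p-u_p|\le16^k\cdot116\sqrt\zeta\le\tfrac12.$$
Hence, in Frobenius norm,
$$\|L_{k,x_k}\cdots L_{1,x_1}\|_F^2\ge\tfrac14\qquad\text{for every walk.}\tag{8}$$

On the Euclidean space of $r\times r$ matrices, define $\Phi_{j,x}(B)=L_{j,x}BL_{j,x}^{\mathsf T}$. This operator has norm at most $256$, and
$$\|\mathbb E_x\Phi_{j,x}(B)\|_F\le16\,\mathbb E_x\|L_{j,x}B\|_F\le16\sqrt{32s}\,\|B\|_F\le128\sqrt s\,\|B\|_F.$$
Let $\Phi_j$ be the block-diagonal operator with blocks $\Phi_{j,x}$, acting on matrix-valued functions on $\mathcal X$ with the uniform measure. Let $A$ and the projection $\Pi$ onto constants act on the argument $x$. Then
$$\|A\Phi_jA\|\le\|\Pi\Phi_j\Pi\|+2\lambda\cdot256\le256\sqrt s\le\Lambda^{-C}/8.$$
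The constant function $\mathbf I$ with value $I$ has squared norm $r$. Therefore
$$\mathbb E_p\|L_{k,x_k}\cdots L_{1,x_1}\|_F^2=\big\langle\mathbf I,(A\Phi_kA)\cdots(A\Phi_1A)\mathbf I\big\rangle\le r(\Lambda^{-C}/8)^k=8^{-k}.$$
This contradicts (8). Hence $\operatorname{od}_\eta(G)>K^C$.

**The threshold matrix.** Each walk assigns $m=kt2^t$ variables. Let $\ell=O(\log K)$ be such that there are at most $2^\ell$ variables. Choose a prime $q$ with $m^2\ell+2\le q=O(m^2\ell)$.

Give the variables distinct polynomials of degree less than $\ell$ over $\mathbb F_q$. Let $a(\xi,\xi')$ count the points where the polynomials of $\xi$ and $\xi'$ agree. It equals $q$ if $\xi=\xi'$ and is less than $\ell$ otherwise. It is a Gram matrix of $0/1$ vectors in $\mathbb R^{q^2}$. Define
$$Z_{pp'}=-m^2\ell+\sum_{\substack{(\xi,b)\in p,\ (\xi',b')\in p'\\ b\ne b'}}a(\xi,\xi').$$
This is at least $2$ if $p$ and $p'$ conflict, and at most $0$ otherwise. Its rank is at most $2q^2+1$, and its entries are at most $m^2q$ in absolute value. ∎

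## 5. From signed graphs to orthogonal representations

### 5.1 Forcing equalities by inequalities

For $\xi=(a,b,c)$ and $\xi'=(a',b',c')$ in $\mathbb Z^3$, let
$$\omega(\xi,\xi')=c-c'+ab'-a'b.$$
This kernel is antisymmetric and has rank at most $4$.

**Lemma 9.** Given integers $N,\ell\ge1$ and a rational $\lambda\in(0,1)$, one can compute in time polynomial in $N,\ell,1/\lambda$ a finite set $X\subset\mathbb Z^3$ and an integer $T\ge1$ with the following property.

Let $\mathcal E$ be a set of ordered pairs of distinct elements of $[N]$. For $(i,j)\in\mathcal E$, let
$$B_{ij}(\xi,\xi')=\langle u_{ij}(\xi),v_{ij}(\xi')\rangle\qquad(\xi,\xi'\in X),$$
where all vectors are real and have norm at most $3$. Suppose that $B_{ij}\ge0$ where $|\omega|\le4T$, and $B_{ij}\le0$ where $|\omega|\ge4T\ell$. Then there are $\xi_1,\dots,\xi_N\in X$ with
$$0\le B_{ij}(\xi_i,\xi_j)\le\lambda\qquad\text{for all }(i,j)\in\mathcal E.$$

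*Proof.* Let $M\ge2N$ be an integer to be chosen. Put $m=M^2$, $T=M^3$, and
$$X=\{(a,b,c)\in\mathbb Z^3:0\le a,b<m,\ |c|\le2m^2\}.$$
All implied constants in this proof are absolute.

*A Fourier estimate.* Fix one kernel $B=\langle u,v\rangle$, and extend $u$ and $v$ by zero to all $c\in\mathbb Z$. Put
$$F(n)=\max\{0,1-|n|/(4T)\},\qquad L=4T(\ell+1),\qquad g(n)=F(n)-F(n-L).$$
The sign conditions give
$$\tfrac12\sum_{|\omega(\xi,\xi')|\le2T}B(\xi,\xi')\le\sum_{\xi,\xi'}g(\omega(\xi,\xi'))B(\xi,\xi').\tag{9}$$

Write $\mathrm e(y)=e^{2\pi\mathrm iy}$ and $\hat g(\theta)=\sum_ng(n)\mathrm e(-n\theta)$. Put $\hat u_{ab}(\theta)=\sum_c\mathrm e(c\theta)u(a,b,c)$, and define $\hat v$ likewise. The right side of (9) equals
$$\int_{-1/2}^{1/2}\hat g(\theta)\sum_{a,b,a',b'}\mathrm e\big(\theta(ab'-a'b)\big)\ \hat u_{ab}(\theta)\cdot\overline{\hat v_{a'b'}(\theta)}\,d\theta.$$
Let $U_\theta=(\mathrm e(\theta ab))_{0\le a,b<m}$. Up to a permutation of columns, the matrix in the inner sum is $U_\theta\otimes\overline{U_\theta}$. By Cauchy–Schwarz and Parseval, the integral is at most
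$$9|X|\sup_\theta|\hat g(\theta)|\,\|U_\theta\|^2.$$

The Fejér kernel satisfies $|\hat F(\theta)|\le\min\{4T,1/(16T\theta^2)\}$. Also $|\hat g|\le|\hat F|\min\{2,2\pi L|\theta|\}$. There are two ranges.

- If $|\theta|\ge1/(2m)$, then $\|U_\theta\|^2\le m^2$, so $|\hat g|\,\|U_\theta\|^2=O(m^4/T)$.
- If $0<|\theta|<1/(2m)$, bound the absolute row sums of $U_\theta U_\theta^*$ by summing geometric series. This gives $\|U_\theta\|^2\le m+\sum_{j=1}^m1/(j|\theta|)$, so $|\hat g|\,\|U_\theta\|^2=O(TL\log m)$.

Since $|X|\le5m^4$, we obtain
$$\sum_{|\omega|\le2T}B=O\big(m^4(\ell T^2\log m+m^4/T)\big).\tag{10}$$

*A random tuple.* Make the following choices independently and uniformly:

- real numbers $s\in[0,1/2)$ and $y\in[0,m/2)$;
- an integer $\gamma\in[0,m^2)$;
- integers $a_i\in[0,m)$ and $n_i\in[0,T)$, for each $i\in[N]$.

Put
$$\xi_i=\big(a_i,\ \lfloor sa_i+y\rfloor,\ \gamma-\lfloor ya_i\rfloor+n_i\big)\in X.$$
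Without the floors and the terms $n_i$, we would have $\omega(\xi_i,\xi_j)=0$. With them, $|\omega(\xi_i,\xi_j)|\le m+T\le2T$. In particular, every $B_{ij}(\xi_i,\xi_j)$ is nonnegative.

Let $\mathcal G$ be the event that $|a_i-a_j|\ge m/(4N^2)$ for all $i\ne j$. Each pair fails with probability at most $1/(2N^2)+1/m\le1/N^2$. Thus $\Pr(\mathcal G)\ge1/2$.

Fix $\xi,\xi'$ with $|a-a'|\ge m/(4N^2)$. The pairs $(s,y)$ producing their two second coordinates lie in a parallelogram of area $1/|a-a'|$. Given the choices determining the first two coordinates, their two third coordinates have probability at most $1/(m^2T)$. Hence
$$\Pr[\xi_i=\xi,\ \xi_j=\xi']\le\frac1{m^2}\cdot\frac4{m|a-a'|}\cdot\frac1{m^2T}\le\frac{16N^2}{m^6T}.$$
Together with (10), this gives
$$\mathbb E\Big[\sum_{(i,j)\in\mathcal E}B_{ij}(\xi_i,\xi_j)\ \Big|\ \mathcal G\Big]=O\Big(\frac{N^4\ell\log M}M\Big).$$
A polynomially large $M$ makes this at most $\lambda$. Since all summands are nonnegative, some outcome has the required property. ∎

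### 5.2 From equal distances to orthogonality

Let $G\vee G$ consist of two copies of $G$ with all edges between the copies.

**Lemma 10.** Let $G$ have $N$ vertices and let $\gamma\ge0$. Suppose that points $y_x\in\mathbb R^d$ satisfy $\big|1-|y_x-y_{x'}|^2\big|\le\gamma$ on every edge $xx'$ of $G\vee G$. Then $\operatorname{od}_{2N\gamma}(G)\le d+2$.

*Proof.* The matrix $M_{xx'}=1-|y_x-y_{x'}|^2$ has unit diagonal and rank at most $d+2$. If $\sum_xg_x=0$, then
$$g^{\mathsf T}Mg=2\Big|\sum_xg_xy_x\Big|^2\ge0.$$
So $M$ is not negative definite on any two-dimensional subspace.

The block of $M$ between the two copies has norm at most $N\gamma$. If both diagonal blocks had an eigenvalue below $-N\gamma$, then $M$ would be negative definite on the span of two corresponding eigenvectors. Hence one diagonal block $M_1$ satisfies $M_1\succeq-N\gamma I$.

Replace the negative eigenvalues of $M_1$ by zero. The result is a Gram matrix of rank at most $d+2$. Its diagonal entries are at least $1$, and its entries on edges are at most $\gamma+N\gamma$ in absolute value. Normalise its vectors. ∎

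### 5.3 The transfer

**Proposition 11.** Let $G$ be an $N$-vertex graph with a threshold matrix $Z$ of rank $\varrho$, and let $0<\eta<1$. In time polynomial in $N$, $1/\eta$ and $\max|Z_{pp'}|$, one can construct a complete signed graph $\Sigma$ with
$$\operatorname{od}_\eta(G)-2\ \le\ \dim\Sigma\ \le\ \operatorname{sph}(\Sigma^+)\ \le\ 2(4\varrho+21)\chi(G).$$

*Proof.* Let $G^*$ be the disjoint union of two copies of $G\vee G$. Define a threshold matrix $Z^*$ of $G^*$ as follows. Use $Z$ on the four diagonal blocks, the constant $2$ between joined copies, and $0$ elsewhere. Its rank is at most $4\varrho+4$.

Apply Lemma 9 with parameters $2N$, $\ell=\max Z^*_{xx'}$ and $\lambda=\eta/(24N)$. The vertex set of $\Sigma$ is $V(G^*)\times X$. Distinct vertices $p=(x,\xi)$ and $p'=(x',\xi')$ are enemies if
$$W_{pp'}:=Z^*_{xx'}-\Big(\frac{\omega(\xi,\xi')}{4T}\Big)^2>0,$$
and friends otherwise. Only pairs lying over an edge of $G^*$ can be enemies.

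*Upper bound.* The matrix $W$ is symmetric and has rank at most $4\varrho+20$. Write
$$W_{pp'}=\langle\alpha_p,\alpha_{p'}\rangle-\langle\beta_p,\beta_{p'}\rangle,$$
where the dimensions of $\alpha_p$ and $\beta_p$ sum to $\operatorname{rank}W$.

Properly colour $G^*$ with $\kappa=2\chi(G)$ colours, and let $c(p)$ be the colour of the first coordinate of $p$. Let $e_1,\dots,e_\kappa$ be the standard basis of $\mathbb R^\kappa$. Put $s_c=\sqrt\kappa\,(e_c-\mathbf1/\kappa)$, so that $\langle s_c,s_{c'}\rangle=-1$ for $c\ne c'$. For small $\varepsilon>0$, define
$$f(p)=\big(t_pe_{c(p)},\ \varepsilon s_{c(p)}\otimes\alpha_p,\ \varepsilon\beta_p\big),$$
where $t_p>0$ is chosen so that $|f(p)|=1$.

If $c(p)\ne c(p')$, then $\langle f(p),f(p')\rangle=-\varepsilon^2W_{pp'}$. Vertices of the same colour are friends, and their inner product tends to $1$ as $\varepsilon\to0$. So for small $\varepsilon$, friendship is equivalent to distance at most $\sqrt2$. The dimension is at most $\kappa(1+\operatorname{rank}W)$, as required.

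*Lower bound.* Let $f$ be a valid drawing in $\mathbb R^d$. Let $V_1$ and $V_2$ be the vertex sets lying over the two copies of $G\vee G$, labelled so that $\operatorname{diam}f(V_1)\le\operatorname{diam}f(V_2)$.

All pairs between $V_1$ and $V_2$ are friends. The set $V_1$ contains a pair of enemies, so its image has positive diameter. Scale and translate so that this diameter is $1$ and $0\in f(V_1)$.

For $p\in V_1$, let $R(p)$ be the minimum of $1$ and the largest distance from $f(p)$ to the image of a friend. Some point of $f(V_2)$ is at distance at least $1/2$ from $f(p)$, so $1/2\le R(p)\le1$. For $p,p'\in V_1$, put
$$B(p,p')=|f(p)-f(p')|^2-R(p)^2.$$
This is positive for enemies and nonpositive for friends. It is the inner product of
$$\big(|f(p)|^2-R(p)^2,\ 1,\ -2f(p)\big)\qquad\text{and}\qquad\big(1,\ |f(p')|^2,\ f(p')\big),$$
both of which have norm at most $3$.

For each ordered edge $(x,x')$ of $G\vee G$, the kernel $B((x,\cdot),(x',\cdot))$ therefore satisfies the hypotheses of Lemma 9. The lemma selects one element $\xi_x$ for each vertex $x$. With $y_x=f(x,\xi_x)$ and $R_x=R(x,\xi_x)$, we have
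$$0\le|y_x-y_{x'}|^2-R_x^2\le\lambda\qquad\text{on every ordered edge.}$$

Using both orientations gives $|R_x^2-R_{x'}^2|\le\lambda$ on edges. Fix one of the radii and call it $R$. Since $G\vee G$ has diameter at most $2$, every squared edge length is within $3\lambda$ of $R^2$. As $R^2\ge1/4$, the points $y_x/R$ satisfy Lemma 10 with $\gamma=12\lambda$. Since $2N\gamma=\eta$, we conclude that $\operatorname{od}_\eta(G)\le d+2$. ∎

## 6. Proofs of the remaining results

**Proof of Theorem 1.** Apply Theorem 2 with exponent $2C+1$, followed by Proposition 11. Put $d=K^2$. The signed graph has $K^{O(1)}$ vertices, so $d\ge n^\delta$ for some $\delta=\delta(C)>0$.

In the first case, $\operatorname{sph}(\Sigma^+)\le K(\log K)^{O(1)}\le d$ for large instances. In the second case, $\dim\Sigma>K^{2C+1}-2\ge d^C$. ∎

**Proof of Corollary 3.** Items 1 and 2 follow from Theorem 1, because $\dim\Sigma\le\operatorname{sph}(\Sigma^+)$. Item 3 contains item 1 as a special case.

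For item 4, the unit-distance dimension of $G\vee G$ is at least $\operatorname{od}(G)-2$, by Lemma 10 with $\gamma=0$. It is at most $4\chi(G)$: place the colour classes on circles of radius $1/\sqrt2$, centred at the origin, in mutually orthogonal planes [8].

For item 5, the real and complex orthogonality dimensions both lie between $\operatorname{od}(G)/2$ and $\chi(G)$. For item 6, prescribe ones on the diagonal and zeros on the edges of $G$. The minimum rank of a real positive semidefinite completion is then $\operatorname{od}(G)$.

Theorem 2, with a sufficiently large exponent, now gives items 4–6. ∎

**Proof of Theorem 4.** Fei, Minzer and Wang [9] prove that, for every constant $k\ge3$, it is NP-hard to distinguish $\chi(G_0)\le3$ from $\chi(G_0)>k$.

As in [5], pass to the line digraph. The vertices of $G$ are the ordered edges $(u,v)$ of $G_0$, and $(u,v)$ is adjacent to every $(v,w)$. Colouring by first coordinates gives $\chi(G)\le\chi(G_0)$. Conversely, colour each vertex of $G_0$ by the set of colours on its outgoing edges. This gives $\chi(G_0)\le2^{\chi(G)}$ [13].

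Number the vertices of $G_0$ by consecutive integers. Then
$$Z_{(u,v),(u',v')}=2-2(v-u')^2(v'-u)^2$$
is a threshold matrix of $G$ of rank at most $10$. Apply Proposition 11 with $\eta=1/4$.

If $\chi(G_0)\le3$, then $\operatorname{sph}(\Sigma^+)\le2\cdot61\cdot3=366$. If $\dim\Sigma\le d$, then $\operatorname{od}_{1/4}(G)\le d+2$. Rounding the vectors to a $\frac12$-net of the unit sphere properly colours $G$ with at most $5^{d+2}$ colours. Hence $\chi(G_0)\le2^{5^{d+2}}$. Take $k$ to be this constant. ∎

## 7. What remains open

The exponent $\delta$ obtained here is very small. The paper establishes polynomial hardness, but not the factor $n^{1-\varepsilon}$ asked about in [5]. The proofs use positive semidefiniteness, so they do not cover sign-rank or minrank. It would also be interesting to replace $366$ by $2$ in Theorem 4. By [7], it cannot be replaced by $1$ unless $\mathrm P=\mathrm{NP}$.
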